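\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\sbm}{\mathrm{SBM}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\begin{document}
\title{Exact recovery in general stochastic block models with many communities:\\ the local threshold and the $\sqrt n$ barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Abbe and Sandon found the exact recovery threshold of the stochastic block model with a fixed number of linear-size communities and logarithmic degrees. This paper considers $\sbm(n,p,Q)$ when the number of communities, the prior $p$ and the connectivity matrix $Q$ all depend arbitrarily on $n$. Let $\Lambda$ be the expected number of errors made when each vertex is classified with all other labels revealed.

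We obtain three results. (i) If every community has expected size at least $n^{1/2+\e}$, then exact recovery requires $\Lambda\to0$, and it is information-theoretically solvable when $\Lambda(\ln n)^{2/\e}\to0$, for every $Q$. If $Q$ has bounded likelihood ratios, it is solvable if and only if $\Lambda\to0$. (ii) The exponent $1/2$ is optimal, even for equal-size communities with bounded likelihood ratios, and a logarithmic factor is needed for general $Q$, even with four communities. (iii) The threshold is given by a size-weighted Chernoff--Hellinger divergence for sparse models with $n^{o(1)}$ communities, and by a different explicit formula for the symmetric model with $n^\alpha$ communities, $\alpha<1/2$.
\end{abstract}

\tableofcontents

\section{Introduction}

The stochastic block model (SBM) is the standard setting in which to ask when the communities of a network can be identified. Its best understood requirement is exact recovery, where every vertex must be classified correctly. Suppose that the number $k$ of communities and their proportions $p$ are fixed, and that the edge probabilities are $Q^0\ln(n)/n$ for a fixed positive matrix $Q^0$. Abbe and Sandon \cite{AS} proved that exact recovery is solvable if and only if
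\begin{equation}\label{eq:AS}
\min_{i\ne j}\max_{t\in[0,1]}D_t(\theta_i^0,\theta_j^0)\ge1,\qquad
D_t(\mu,\nu)=\sum_s\big(t\mu_s+(1-t)\nu_s-\mu_s^t\nu_s^{1-t}\big),
\end{equation}
where $\theta^0_i=(p_sQ^0_{is})_{s\in[k]}$. They named $\max_tD_t$ the Chernoff--Hellinger (CH) divergence.

Condition \eqref{eq:AS} expresses a local-to-global principle. The whole partition can be found exactly when a single vertex can be classified with error probability $o(1/n)$ by a genie who knows all other labels. The principle makes sense for all parameters, and \cite{AS} lists a growing number of communities and communities of sublinear size as open problems. Three difficulties arise there.
\begin{itemize}
\item {\bf Many communities.} If $k=n^\alpha$, the entropy of a label has the same order as the error exponent. A rough first classification then no longer comes for free at the threshold.
\item {\bf Unequal sizes.} Misclassifying a vanishing fraction of the vertices may destroy a small community, and that community may be what distinguishes two large ones.
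\item {\bf Unequal densities.} If the entries of $Q$ have different orders, one edge can outweigh all other evidence about a vertex.
\end{itemize}
We show that the principle survives all three, up to a polylogarithmic factor in the error probability, as long as the communities are polynomially larger than $\sqrt n$. We also show that it breaks down below that size.

\section{Results}

\subsection{Definitions and terminologies}

In $\sbm(n,p,Q)$, the vertices of $V=[n]$ receive independent labels $\sigma_v\in[k]$ with law $p$. Given the labels, each pair $uv$ is an edge of $G$ independently with probability $Q_{\sigma_u\sigma_v}$. The integer $k\ge2$, the vector $p$ and the symmetric matrix $Q\in[0,1]^{k\times k}$ are known and may all depend on $n$. For two labellings, let
\[
d(\sigma,\tau)=\min_{\pi}|\{v:\tau_v\ne\pi(\sigma_v)\}|,
\]
where $\pi$ ranges over the permutations of $[k]$. An algorithm \emph{succeeds} if its output $\hat\sigma(G)$ satisfies $d(\sigma,\hat\sigma)=0$. Exact recovery is \emph{solvable} if some algorithm, of any running time, succeeds with probability $1-o(1)$.

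\begin{definition}
The local error count is
\[
\Lambda=\Lambda(n,p,Q)=n\,\E\Big[1-\max_{i\in[k]}\pp\{\sigma_1=i\mid G,\sigma_2,\dots,\sigma_n\}\Big].
\]
\end{definition}

\begin{definition}
$Q$ has bounded ratios if, for some constant $\omega$ and all $i,j,s$, we have $Q_{is}\le\omega Q_{js}$ and $1-Q_{is}\le\omega(1-Q_{js})$.
\end{definition}

\subsection{Main results}

\noindent{\bf The threshold.} Our only standing assumption is that, for a fixed $\e\in(0,1/2)$,
\begin{equation}\label{eq:size}
np_i\ge n^{1/2+\e}\quad\text{for all }i\in[k].
\end{equation}

\begin{theorem}\label{thm:main}
Assume \eqref{eq:size}, and let $Q$ be arbitrary.
\begin{itemize}
\item[(i)] Every algorithm succeeds with probability at most $6/(6+\Lambda)+o(1)$.
\item[(ii)] If $\Lambda(\ln n)^{2/\e}\to0$, then exact recovery is solvable.
\item[(iii)] If $Q$ has bounded ratios, then exact recovery is solvable if and only if $\Lambda\to0$.
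\end{itemize}
\end{theorem}

The theorem allows up to $n^{1/2-\e}$ communities. It assumes nothing about balance, assortativity, rank or density. The setting of \eqref{eq:AS} falls under (iii). Unlike the algorithm of \cite{AS}, ours is not efficient; see Section \ref{sec:open}.

\medskip\noindent{\bf Sharpness.} One would like the equivalence in (iii) to hold for every block model. It does not, and both of its hypotheses are needed.

\begin{theorem}\label{thm:sharp}
Fix $\e\in(0,1/2)$. In each of the following cases there is a model for which exact recovery is not solvable.
\begin{itemize}
\item[(a)] $p$ is uniform, $k\sim n^{1/2+\e}$, all entries of $Q$ lie in $[1/4,3/4]$, and $\Lambda\le\exp(-n^{c})$ for some $c>0$.
\item[(b)] $k=2$, $np_1=n^{1/2-\e}$, and $\Lambda=O(n^{-\e})$.
\item[(c)] $k=4$, $p$ is uniform, and $\Lambda=O(1/\ln n)$.
\end{itemize}
\end{theorem}

Thus the exponent $1/2$ in \eqref{eq:size} cannot be lowered, and the power of the logarithm in (ii) cannot be taken below $1$. Case (b) is an instance of a phenomenon found by Hajek, Wu and Xu \cite{HWX}, and is included for comparison.

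\medskip\noindent{\bf Explicit thresholds.} With $n^{o(1)}$ communities, the CH-divergence only needs to be weighted by the community sizes.

\begin{corollary}\label{cor:CH}
Assume \eqref{eq:size}, $k=n^{o(1)}$ and $\max_{i,j}Q_{ij}\to0$. Let $\theta_i=(np_sQ_{is})_{s\in[k]}$ and
\[
J_n=\min_{i\ne j}\ \sup_{0<t<1}\ \frac{D_t(\theta_i,\theta_j)}{t\ln(np_i)+(1-t)\ln(np_j)}.
\]
If $\liminf J_n>1$, exact recovery is solvable. If $\limsup J_n<1$, every algorithm fails with probability $1-o(1)$.
\end{corollary}

With polynomially many communities, their number enters the threshold. Write $I_c(x)=x\ln(x/c)-x+c$.

\begin{corollary}\label{cor:sym}
Let $p$ be uniform and $k=n^{\alpha+o(1)}$ with $0\le\alpha<1/2$. Fix $a>b>0$, and let $Q_{ij}$ equal $ak\ln(n)/n$ for $i=j$ and $bk\ln(n)/n$ otherwise. Put
\[
J=\min_{b\le x\le a}\big[I_a(x)+\max(I_b(x)-\alpha,0)\big].
\]
If $J>1$, exact recovery is solvable. If $J<1$, every algorithm fails with probability $1-o(1)$. When $I_b(\sqrt{ab})\ge\alpha$, we have $J=(\sqrt a-\sqrt b)^2-\alpha$.
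\end{corollary}

Theorem \ref{thm:main} also covers the overlapping model of \cite{AS} with a growing number of attributes. For example, each vertex may carry $\lfloor(1/2-\e)\log_2n\rfloor$ independent fair membership bits, with any symmetric connection function.

\subsection{Information theoretic interpretation of the results}

The genie decodes a code with $k$ codewords, the rows of $Q$, at blocklength $n-1$. It uses every pair of vertices twice, once for each endpoint. If each pair is given to only one endpoint, the $n$ decoding problems become independent, but the blocklength is halved. Halving takes roughly the square root of an error probability, so $1/n$ becomes $1/\sqrt n$. A community then attracts about $\sqrt n$ impostors, and it remains recognizable if it is much larger than that. Lemma \ref{lem:half} makes this precise.

\section{Proof Techniques and Algorithms}

As in \cite{ABH,AS}, we first classify most vertices and then correct the rest locally.

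\subsection{Partial recovery and the {\tt Tournament-listing} algorithm}

The first stage makes $O(\sqrt n)$ errors whenever $\Lambda\le1$. It works as follows.

(1) Reserve a small constant fraction of the vertex pairs.

(2) Using the other pairs, list the \emph{plausible} labellings. Roughly, a labelling is plausible if the genie's test, run with these labels, confirms nearly all of them, both at full and at half blocklength.

(3) Output the plausible labelling with the largest likelihood on the reserved pairs.

The main point is that the list is short. We orient the unreserved pairs so that each vertex owns half of its pairs. A plausible labelling is then an approximate fixed point of a random map with independent coordinates. The law of its image depends only on its joint type with the true labelling, so each type contains at most one fixed point on average. To reach the scale $\sqrt n$, we apply this argument only to the communities that a labelling gets substantially wrong.

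\subsection{Exact recovery and the {\tt Robust-profiling} algorithm}

(1) Split $V$ into $\lceil\ln n\rceil$ groups. For each group, draw labels for the remaining vertices from their posterior given the graph they induce.

(2) Give a vertex of the group the label $j$ if, after at most $r=\lfloor1/\e\rfloor$ changes to its adjacency vector, $j$ wins the genie's test no matter which $2r$ coordinates are ignored.

(3) Align the names of the labels across the groups.

The first stage shows that the posterior samples are accurate. Their advantage is that they have exactly the law of the true labels, so step (2) can be compared with the genie directly.

\section{Further literature}

For two symmetric communities, the threshold is due to \cite{ABH,MNS}. Mossel, Neeman and Sly \cite{MNS} gave a necessary and sufficient local condition at all densities, which is the model for Theorem \ref{thm:main}(iii). The genie viewpoint is developed in the survey \cite{Abbe}.

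For general $Q$, the closest results concern a fixed number of linear-size communities with comparable edge probabilities. The optimal error exponent is attained in \cite{YP,LWY}. Zhou and Li \cite{ZL} and Zhou \cite{Zhou} match the genie's error up to a constant factor, under further nondegeneracy conditions. All of these algorithms are efficient.

For growing $k$, the sharp results we know of concern assortative models described by a within-community and a between-community probability \cite{ZZ,GMZZ,ABKK,GFL}. The minimax theory of Zhang and Zhou \cite{ZZ} needs the error exponent to dominate $\ln k$, which at the exact recovery threshold means $k=n^{o(1)}$. The works \cite{CX,JHDF} allow polynomially many communities but do not give sharp constants. A single hidden community of sublinear size is treated sharply in \cite{HWX}.

Several of our tools are borrowed. Clipped likelihood ratios are due to Huber \cite{Huber}, and holding out a group of vertices appears in \cite{MNS,HWX}. Counting by types is standard in information theory. The tilting argument for Corollary \ref{cor:CH} adapts \cite{SGB}. The example in Theorem \ref{thm:sharp}(a) embeds in a block model the cost of unknown centres in a high-dimensional mixture, studied by Ndaoud \cite{Nda}.

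\section{Open problems}\label{sec:open}

We do not expect an efficient version of Theorem \ref{thm:main} in full generality. For $k\gg\ln n$, the model of Corollary \ref{cor:sym} lies below the Kesten--Stigum bound, where \cite{CMSW} gives evidence that even weak recovery is hard. It remains to find the models in which the local threshold can be reached efficiently. We also leave open the best power of the logarithm in Theorem \ref{thm:main}(ii), the range $\min_i np_i=n^{1/2+o(1)}$, and the recovery of only some of the communities.

\section{Testing a single vertex}\label{sec:test}

In Sections \ref{sec:test}--\ref{sec:exact} we assume \eqref{eq:size}, take $n$ large, and write $L=\ln n$. Thus $k\le n^{1/2-\e}$ and $|\ln(p_i/p_j)|\le L$. Constants $C$ may depend on $\e$.

\subsection{Preliminaries}

For distributions $f,f'$ on a finite set, let
\[
h(f,f')=1-\sum\sqrt{ff'}=\tfrac12\sum(\sqrt f-\sqrt{f'})^2 .
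\]
For $a,b\in[0,1]$, $h(a,b)$ refers to the Bernoulli laws with these means. Recall that $\sqrt h$ is a metric and that $1-h$ is multiplicative over products.

We use the following case of Finner's inequality \cite{Finner}. If $f_v\ge0$ are functions of independent random variables, and each variable enters at most two of them, then
\begin{equation}\label{eq:finner}
\E\prod_vf_v\le\prod_v(\E f_v^2)^{1/2}.
\end{equation}
Given the labels, this applies when $f_v$ depends only on the pairs containing $v$. If $X_v\in[0,1]$ are such functions and $X=\sum_vX_v$, then \eqref{eq:finner} and convexity give
\begin{equation}\label{eq:mgf}
\E e^{X}\le e^{4\E X},\qquad \E e^{-X}\le e^{-0.4\,\E X}.
\end{equation}

A list of $m$ labels is \emph{regular} if each label $s$ occurs $(1\pm n^{-1/5})mp_s$ times. For $m=\Omega(n)$, an i.i.d.\ list is regular except with probability $\exp(-n^{1/20})$, by the Chernoff bound.

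The genie faces the following problem. A hidden label $\iota$ has law $p$. Given $\iota=i$, one observes $m$ independent \emph{probes} $x_u=(s_u,y_u)$ with law
\[
\mu_i(s,1)=p_sQ_{is},\qquad\mu_i(s,0)=p_s(1-Q_{is}).
\]
For $m=n-1$, the Bayes error is $\Lambda/n$. We sometimes condition on the list $(s_u)$. Let
\[
h_{ij}=h(\mu_i,\mu_j)=\sum_sp_sh(Q_{is},Q_{js}),\qquad \ell_{ij}=\ln(\mu_i/\mu_j).
\]
Distinct labels $i,j$ are \emph{close} if $h_{ij}\le100L/n$, and \emph{far} otherwise. Since $\max(z,e^{-3/2})\le(1+z)^2/4$ for $z\ge0$, taking $z=\sqrt{\mu_j/\mu_i}$ gives
\begin{equation}\label{eq:trunc}
\E\big[e^{-\min(\ell_{ij}(x_u),3)/2}\ \big|\ \iota=i,\ s_u=s\big]\le1-\tfrac12h(Q_{is},Q_{js}).
\end{equation}

\subsection{Losing probes}

For an observation $x$, let $U_i=\pp\{\iota=i\mid x\}$ and define the numbers
\[
\Gamma_{ij}[x]=\E[U_iU_j],\qquad\Gamma[x]=\sum_{i\ne j}\Gamma_{ij}[x]=\E\Big[1-\sum_iU_i^2\Big]=\E[1-U_\iota].
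\]
Then $\Gamma[x]$ lies between the Bayes error and twice the Bayes error. Let $P_i$ be the law of $x$ given $\iota=i$, and let $\beta_{ij}[x]=1-h(P_i,P_j)$. We write $\Gamma_m$ for $\Gamma[x]$ when $x$ consists of $m$ probes.

\begin{lemma}\label{lem:gini}
We have $p_ip_j\beta_{ij}[x]^2\le\Gamma_{ij}[x]\le\beta_{ij}[x]$. If $x$ and $x'$ are independent given $\iota$, then
\[
\Gamma_{ij}[x,x']\ge\beta_{ij}[x']^2\,\Gamma_{ij}[x]\qquad\text{and}\qquad\Gamma[x,x']\le\Gamma[x].
\]
Consequently,
\begin{equation}\label{eq:stable}
n\Gamma_m\le2n^{400(n-m)/n}\Lambda+n^{-48}\qquad\text{for }n/2\le m<n,
\end{equation}
and if $\Lambda\le1$, then
\begin{equation}\label{eq:sep}
h_{ij}\ge\e L/(2n)\qquad\text{for all }i\ne j.
\end{equation}
\end{lemma}

\begin{proof}
Let $P=\sum_ip_iP_i$, so that $\Gamma_{ij}=p_ip_j\sum P_iP_j/P$. The lower bound on $\Gamma_{ij}$ is the Cauchy--Schwarz inequality, and the upper bound follows from $P\ge\sqrt{p_iP_ip_jP_j}$. To bound $\Gamma_{ij}[x,x']$, apply the lower bound to $x'$ with the prior $U$, and average over $x$. Monotonicity of $\Gamma$ follows from the concavity of $1-\sum U_i^2$.

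Passing from $n-1$ probes to $m$ probes multiplies the term of a close pair by at most $(1-h_{ij})^{-2(n-m)}\le n^{400(n-m)/n}$. With $m$ probes, a far pair contributes at most $(1-h_{ij})^m\le n^{-50}$, and there are at most $n$ pairs. This proves \eqref{eq:stable}.

If $\Lambda\le1$, then $(1-h_{ij})^{2n}\le2/(np_ip_j)\le2n^{-2\e}$, which gives \eqref{eq:sep}.
\end{proof}

Next, the lost probes are chosen by an adversary.

\begin{definition}
A sequence $x=(x_1,\dots,x_m)$ is $(r,t)$-fragile for $i$ if there are $j\ne i$ and $R\subseteq[m]$ with $|R|\le r$ such that
\[
p_j\prod_{u\notin R}\mu_j(x_u)\ge e^{-t}p_i\prod_{u\notin R}\mu_i(x_u).
\]
We call $(j,R)$ a witness.
\end{definition}

\begin{lemma}\label{lem:fragile}
Let $2n/3\le m<n$ and $0\le r,t\le L$, with $r$ an integer. Then
\[
\pp\{x\text{ is $(r,t)$-fragile for }\iota\}\le2e^t(CL)^r\,\Gamma_{m-r}+n^{-20}.
\]
If $Q$ has bounded ratios, this probability is also at most $2e^t\omega^r\Gamma_m$.
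\end{lemma}

\begin{proof}
If $x$ is $(0,t)$-fragile, then $1-U_\iota\ge1/(1+e^t)$. By Markov's inequality this has probability at most $2e^t\Gamma_m$, for every $t\ge0$. With bounded ratios, an $(r,t)$-fragile sequence is $(0,t+r\ln\omega)$-fragile. This proves the second claim.

A witness $(j,R)$ forces $\sum_u\min(\ell_{\iota j}(x_u),3)\le t+L+3r\le5L$. If $j$ is far from $\iota$, then by \eqref{eq:trunc} this has probability at most $e^{5L/2-mh_{\iota j}/2}\le n^{-30}$.

From now on we allow only witnesses with $j$ close to $\iota$, and we let $f_m(r,t)$ be the resulting probability. Suppose that $x$ is $(r,t)$-fragile but not $(r-1,t+1)$-fragile. Then for some $u$, the sequence $x_{-u}$ obtained by omitting $x_u$ is $(r-1,t)$-fragile. Let $(j,R)$ be its first witness in a fixed order; this is a function of $(\iota,x_{-u})$. We must have $\mu_j(x_u)<\mu_\iota(x_u)/e$, since otherwise $(j,R)$ would show that $x$ is $(r-1,t+1)$-fragile. Given $(\iota,x_{-u})$, that inequality has probability at most
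\[
2h_{\iota j}/(1-e^{-1/2})^2\le1300L/n .
\]
Summing over $u$ gives
\[
f_m(r,t)\le f_m(r-1,t+1)+1300L\,f_{m-1}(r-1,t).
\]
Since $\Gamma_m$ is nonincreasing in $m$, induction on $r$ yields $f_m(r,t)\le2e^t(e+1300L)^r\Gamma_{m-r}$.
\end{proof}

\subsection{Clipped scores}

Fix the parameters
\[
A=L^{1/4},\qquad T=L^{3/4},\qquad M=L^{1/7},\qquad\delta=\exp(-L^{2/3}),\qquad\gamma=\e/1000 .
\]
Let $\psi_{ij}$ be $\ell_{ij}$ clipped to $[-A,A]$, with $\psi_{ij}=0$ where $\mu_i=\mu_j=0$. The \emph{full score} and the \emph{half score} of $i$ against $j$ are
\[
S^w_{ij}=w\ln(p_i/p_j)+\sum_u\psi_{ij}(x_u),
\]
with $w=1$ and $w=1/2$ respectively. Note that $S^w_{ji}=-S^w_{ij}$.

\begin{lemma}\label{lem:delete}
Condition on $\iota=i$ and on a regular list of length $m\in[n/3,n]$. Let $R\subseteq[m]$ be a fixed set containing at most a fraction $10\delta$ of the occurrences of each label. With probability at least $1-n^{-M}$, the following holds for all $j\ne i$ and both $w$: the scores $S^w_{ij}$ computed with and without the probes in $R$ either both exceed $5T$, or differ by less than $T$.
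\end{lemma}

\begin{proof}
Fix $j$, and put $h_u=h(Q_{is_u},Q_{js_u})$ and $\psi_u=\psi_{ij}(x_u)$.

Suppose first that $nh_{ij}\ge L^2$. Then $\sum_{u\notin R}h_u\ge L^2/4$. Since $\psi_{ij}\ge\min(\ell_{ij},3)$, inequality \eqref{eq:trunc} shows that each score is at most $5T$ with probability at most $\exp((5T+L)/2-L^2/8)$.

Suppose now that $nh_{ij}<L^2$. Then $\sum_{u\in R}h_u\le11\delta L^2$. The variable $z=\sqrt{\mu_j(x_u)/\mu_i(x_u)}$ satisfies $\E(1-z)=h_u$ and $\E(1-z)^2\le2h_u$. Treating $|1-z|\le1/2$ and $|1-z|>1/2$ separately, we get
\[
|\psi_u|\le CA|1-z|,\qquad|\psi_u-2(1-z)|\le CA(1-z)^2 .
\]
Hence $|\E\psi_u|\le CAh_u$ and $\E\psi_u^2\le CA^2h_u$. Let $\lambda=L^{2/3}/(2A)$. Then $e^{\pm\lambda\psi_u}\le1\pm\lambda\psi_u+\lambda^2\psi_u^2\delta^{-1/2}$, and so $\E\exp(\pm\lambda\sum_{u\in R}\psi_u)\le1+o(1)$. Therefore
\[
\pp\Big\{\Big|\sum_{u\in R}\psi_u\Big|\ge T\Big\}\le3e^{-\lambda T}=3\exp(-L^{7/6}/2).
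\]
A union bound over $j$ and $w$ finishes the proof.
\end{proof}

\begin{lemma}\label{lem:full}
Let $\Lambda\le1$, and condition on a regular list of length $m\in[(1-\gamma)n,n-1]$. Then
\[
\pp\{S^1_{\iota j}\le2T\text{ for some }j\ne\iota\}\le n^{-1+\e/2}.
\]
\end{lemma}

\begin{proof}
We first take an i.i.d.\ list and the threshold $4T$. Suppose that $S^1_{\iota j}\le4T$, and let $R=\{u:\ell_{\iota j}(x_u)>A\}$. Then
\[
\ln(p_\iota/p_j)+\sum_{u\notin R}\ell_{\iota j}(x_u)\le4T-A|R| .
\]
Put $r=\lfloor50L/A\rfloor$. If $|R|\le r$, then $x$ is $(r,4T)$-fragile. Otherwise $\sum_u\min(\ell_{\iota j}(x_u),3)\le-40L$, which by \eqref{eq:trunc} has probability at most $n^{-20}$ for each $j$. Since $e^{4T}(CL)^r=n^{o(1)}$, Lemma \ref{lem:fragile} and \eqref{eq:stable} bound the total probability by $n^{-1+0.4\e+o(1)}$.

When the i.i.d.\ list is regular, match its entries with equal entries of the given list. This can be done leaving at most a fraction $3n^{-1/5}\le\delta$ of each label unmatched in either list. Give matched probes the same outcome, and apply Lemma \ref{lem:delete} to both lists. Except with probability $2n^{-M}$, a score at most $2T$ on the given list forces a score below $3T$ on the common part, and hence below $4T$ on the i.i.d.\ list.
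\end{proof}

Say that the test is \emph{doubtful for $j$} in either of two cases: $\iota=j$ and $S^{1/2}_{jj'}\le T$ for some $j'\ne j$; or $\iota\ne j$ and $S^{1/2}_{\iota j}\le T$.

\begin{lemma}[Halving Lemma]\label{lem:half}
Let $\Lambda\le1$, and condition on a regular list of length $m$, where $2m\in[(1-\gamma)n,n-1]$. For each $j$, the test is doubtful for $j$ with probability at most $2p_jn^{-3\e/4}$.
\end{lemma}

\begin{proof}
Run the experiment twice, with the same $\iota$ and the same list but independent outcomes. The two half scores add up to the full score of the doubled list, which is regular. Let $f_i$ be the probability, given $\iota=i$, that the full score of $i$ against some other label is at most $2T$. By Lemma \ref{lem:full}, $\sum_ip_if_i\le n^{-1+\e/2}$.

Given $\iota=j$, let $a_{j'}$ be the probability that $j'$ is the least label other than $j$ with $S^{1/2}_{jj'}\le T$ in one run. Both runs produce the same label with probability $\sum a_{j'}^2$, so $\sum a_{j'}^2\le f_j$. The first case therefore has probability
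\[
p_j\sum_{j'}a_{j'}\le p_j\sqrt{kf_j}\le p_j\sqrt{kn^{\e/2}/(np_j)}\le p_jn^{-3\e/4}.
\]
Similarly, $\pp\{S^{1/2}_{ij}\le T\mid\iota=i\}^2\le f_i$ for $i\ne j$. So the second case has probability at most $\sum_ip_i\sqrt{f_i}\le n^{-1/2+\e/4}\le p_jn^{-3\e/4}$.
\end{proof}

\section{Partial recovery}

\subsection{Formal results}

\begin{theorem}\label{thm:partial}
Assume \eqref{eq:size} and $\Lambda\le1$. With probability $1-O(n^{-4})$, the output $\hat\sigma$ of {\tt Tournament-listing} satisfies $d(\sigma,\hat\sigma)\le C\sqrt n$.
\end{theorem}

We first define the objects that the algorithm uses.

\medskip\noindent{\bf The grid.} Fix an odd integer $g\ge3/\gamma$. Split $V$ into $g^2$ blocks indexed by $\mathbb Z_g^2$, with sizes differing by at most one. A pair of vertices is \emph{reserved} if the indices of their blocks agree in at least one coordinate.

For $v$ in block $(a,b)$, let $F(v)$ be the union of the blocks $(a',b')$ with $a'\ne a$ and $b'\ne b$. Let $F^+(v)$ be the part of $F(v)$ with $a'-a\in\{1,\dots,(g-1)/2\}$. Both $|F(v)|$ and $2|F^+(v)|$ lie in $[(1-\gamma)n,n-1]$. Moreover, $u\in F^+(v)$ implies $v\notin F^+(u)$.

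Given a labelling $\tau$, we compute the full scores of $v$ from the probes $(\tau_u,G_{uv})$ with $u\in F(v)$, and its half scores from those with $u\in F^+(v)$. The label $\tau_v$ plays the role of $\iota$.

\medskip\noindent{\bf Covering the disagreements.} Consider any two labellings $\sigma,\tau$, with $\tau$ regular. Let $\pi$ be the first permutation attaining $N=d(\sigma,\tau)$, and let $D=\{v:\tau_v\ne\pi(\sigma_v)\}$. There are too many possible sets $D$, so we enlarge $D$ to a set that is cheaper to describe.

Let $V_i=\sigma^{-1}(i)$ and $N_i=|D\cap V_i|$. Whenever $N_i>0$, cut $V_i$, in increasing order, into intervals of length $\lceil\delta|V_i|/N_i\rceil$, the last of which may be shorter. Let $Z$ be the union of the intervals that meet $D$, and define
\[
B=\{j:|D\cap\tau^{-1}(j)|\ge\delta|\tau^{-1}(j)|\},\qquad R(\sigma,\tau)=Z\setminus\tau^{-1}(B).
\]

\begin{lemma}\label{lem:cover}
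(a) Given $\sigma$ and $N$, there are at most $(n+1)^k(2e/\delta)^N$ possible sets $Z$.
(b) $R(\sigma,\tau)$ contains at most a fraction $3\delta$ of each community of $\tau$.
(c) $\sum_{j\in B}np_j\le2N/\delta$, and hence $k|B|\le2Nn^{-2\e}/\delta$.
\end{lemma}

\begin{proof}
(a) After choosing the numbers $N_i$, we choose in each $V_i$ at most $N_i$ out of at most $2N_i/\delta$ intervals.

(b) The set $(Z\setminus D)\cap V_i$ has at most $\delta|V_i|$ elements, and it is empty if $N_i\ge\delta|V_i|$. Its size is therefore at most $2\delta|V_i\setminus D|\le2\delta|\tau^{-1}(\pi(i))|$. So $Z\setminus D$ takes at most a fraction $2\delta$ of each community of $\tau$. The set $D$ takes less than a fraction $\delta$ of each community outside $B$.

(c) This follows from the definition of $B$, regularity and \eqref{eq:size}.
\end{proof}

Say that $\sigma$ \emph{upsets} $v$ if some full or half score of $\tau_v$ against another label exceeds $T$, but becomes nonpositive when the probes in $R(\sigma,\tau)$ are removed.

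\begin{definition}
A labelling $\tau$ is plausible if it is regular on every block and the following hold.
\begin{itemize}
\item[(P1)] At most $\sqrt n$ vertices $v$ have $S^1_{\tau_vj}\le T$ for some $j\ne\tau_v$.
\item[(P2)] For each $j$, at most $n^{1-\e/2}p_j$ vertices are doubtful for $j$.
\item[(P3)] Every labelling $\sigma$ upsets at most $12(d(\sigma,\tau)+k)/M$ vertices.
\end{itemize}
\end{definition}

Plausibility depends only on the unreserved pairs. If no labelling is plausible, the output of the algorithm is arbitrary.

\subsection{Proof of Theorem \ref{thm:partial}}

We will use the bound
\begin{equation}\label{eq:ball}
|\{\sigma:d(\sigma,\tau)\le N\}|\le k!\,(nk)^N\le n^{2(N+k)}.
\end{equation}

\begin{lemma}\label{lem:true}
The true labelling is plausible with probability $1-O(n^{-4})$.
\end{lemma}

\begin{proof}
Call the true labelling $\tau$ and condition on it. We may assume that it is regular on every block. The vertices of a block all use the same two lists, and these lists are regular. At most a fraction $2p_i$ of the block has label $i$.

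By Lemmas \ref{lem:full} and \ref{lem:half}, the counts in (P1) and (P2) thus have means at most $2n^{\e/2}$ and $4n^{1-3\e/4}p_j$. By \eqref{eq:mgf}, each count exceeds its allowed value with probability at most $e^{-\sqrt n/2}$.

For (P3), fix $\sigma$ at distance $N$ from $\tau$. By Lemma \ref{lem:cover}(b) and regularity, $R(\sigma,\tau)$ contains at most a fraction $10\delta$ of each label in $F(v)$, and likewise in $F^+(v)$. By Lemma \ref{lem:delete}, $v$ is upset with probability at most $2n^{-M}$. Let $s=\lceil12(N+k)/M\rceil$. By \eqref{eq:finner}, the probability that $s$ or more vertices are upset is at most
\[
n^s(2n^{-M})^{s/2}\le n^{-Ms/3}\le n^{-4(N+k)} .
\]
Now sum over $\sigma$, using \eqref{eq:ball} and $k\ge2$.
\end{proof}

\begin{lemma}[Counting Lemma]\label{lem:count}
There is a sequence $\zeta_n\to0$ such that, for every $N$ and given any true labelling $\sigma$, the expected number of plausible $\tau$ with $d(\sigma,\tau)=N$ is at most $n^{\zeta_nN+3\sqrt n}$.
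\end{lemma}

\begin{proof}
We describe $\tau$ in three steps.

\emph{Step 1: the triple $(\pi,Z,B)$.} By Lemma \ref{lem:cover}(a) and $\delta=n^{-o(1)}$, there are $n^{o(N)+O(k)}$ choices. Fix one that satisfies Lemma \ref{lem:cover}(c).

\emph{Step 2: the labels in $B$.} Define $\xi:Z\to B\cup\{*\}$ by $\xi_v=\tau_v$ if $\tau_v\in B$, and $\xi_v=*$ otherwise. We count the maps $\xi$ that can arise.

Any map $\xi:Z\to B\cup\{*\}$ defines a partial labelling $\tau^\xi$. It equals $\pi\circ\sigma$ outside $Z$, equals $\xi$ where $\xi\ne*$, and is undefined elsewhere. For $v\in Z$, compute half scores from $\tau^\xi$, omitting the unlabelled vertices. Let $\Phi_v(\xi)$ be the label in $B$ that has a positive half score against every other label in $[k]$, or $*$ if there is none. By antisymmetry there is at most one such label.

Suppose that $\xi$ comes from a plausible $\tau$. Then $\tau^\xi$ is the restriction of $\tau$ to $V\setminus R(\sigma,\tau)$. Let $v\in Z$ be neither upset nor doubtful for any $j\in B$. If $\tau_v\in B$, then $\tau_v$ beats every other label. If $\tau_v\notin B$, then $\tau_v$ beats every label in $B$. In both cases $\Phi_v(\xi)=\xi_v$. By (P2), (P3) and Lemma \ref{lem:cover}(c), the Hamming distance $d_H$ satisfies
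\begin{equation}\label{eq:fixed}
d_H(\Phi(\xi),\xi)\le e_1:=12(N+k)/M+2Nn^{-\e/2}/\delta=o(N+k).
\end{equation}

The \emph{type} of $\xi$ records, for each block, each $i\in[k]$ and each $j\in B$, the number of $u\in Z$ in that block with $\sigma_u=i$ and $\xi_u=j$. By Lemma \ref{lem:cover}(c), there are at most $(n+1)^{g^2k|B|}=n^{o(N)}$ types.

For fixed $\xi$, the variables $\Phi_v(\xi)$ are independent, because they use disjoint sets of pairs. Each $F^+(v)$ is a union of blocks, and scores are symmetric in the probes. So the law of $\Phi_v(\xi)$ depends on $\xi$ only through its type. Hence $\Phi(\xi)$ has the same law $\nu$ for all $\xi$ of a given type. The expected number of $\xi$ of that type satisfying \eqref{eq:fixed} is at most
\[
\sum_{\xi'}\nu(\xi')\,|\{\xi:d_H(\xi',\xi)\le e_1\}|\le n^{2e_1}.
\]

\emph{Step 3: the remaining labels.} Given $\xi$ and $G$, compute full scores from $\tau^\xi$. Give each vertex of $V$ the label that beats all others, or the label $1$ if there is none. By (P1) and (P3), the result differs from $\tau$ in at most $e_2=\sqrt n+12(N+k)/M$ places. This leaves at most $n^{2e_2}$ choices for $\tau$.

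The product of these counts is $n^{o(N)+O(k)+2\sqrt n}$, uniformly in $\sigma$ and $N$, and $k=o(\sqrt n)$.
\end{proof}

For two labellings, let $H(\sigma,\tau)=\sum_{u<v}h(Q_{\sigma_u\sigma_v},Q_{\tau_u\tau_v})$. Let $H_0(\sigma,\tau)$ be the same sum over the reserved pairs.

\begin{lemma}\label{lem:reserved}
Let $c=\e/(16g^2)$. If $\sigma$ and $\tau$ are regular on every block, then $H_0(\sigma,\tau)\ge cL\,d(\sigma,\tau)/2$.
\end{lemma}

\begin{proof}
Let $H_v$ be the part of $H_0$ that comes from the pairs containing $v$. Suppose that $\tau_v=\tau_{v'}$ but $\sigma_v\ne\sigma_{v'}$, with $v$ in block $(a,b)$ and $v'$ in block $(a',b')$. Every $u\ne v,v'$ in block $(a,b')$ forms a reserved pair with both. Summing over these $u$, and using the triangle inequality for $\sqrt h$, regularity and \eqref{eq:sep}, we get
\[
2H_v+2H_{v'}\ge\sum_uh(Q_{\sigma_v\sigma_u},Q_{\sigma_{v'}\sigma_u})\ge\frac n{2g^2}h_{\sigma_v\sigma_{v'}}\ge4cL .
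\]
The same holds with $\sigma$ and $\tau$ exchanged. So $\sigma$ and $\tau$ induce the same partition of $\{v:H_v<cL\}$. At most $2H_0/(cL)$ vertices lie outside this set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:partial}]
Condition on a true labelling $\sigma$ that is regular on every block. The reserved pairs are independent of the list of plausible labellings. On these pairs, a fixed $\tau$ is at least as likely as $\sigma$ with probability at most $e^{-H_0(\sigma,\tau)}$, by Markov's inequality for the square root of the likelihood ratio. By Lemmas \ref{lem:count} and \ref{lem:reserved}, the probability that this happens for some plausible $\tau$ with $d(\sigma,\tau)\ge16\sqrt n/c$ is at most
\[
\sum_{N\ge16\sqrt n/c}n^{\zeta_nN+3\sqrt n-cN/2}\le n^{-4}.
\]
Together with Lemma \ref{lem:true}, this proves the theorem.
\end{proof}

\section{Exact recovery}\label{sec:exact}

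\subsection{Testing with inexact labels}

The next lemma lets us replace the true labels of the other vertices by estimated ones.

\begin{lemma}\label{lem:transfer}
Let $\pp_a,\pp_b$ be product laws on $\{0,1\}^m$ with means $(a_u),(b_u)$, and suppose that $\sum_uh(a_u,b_u)\le\eta\le L^{-3}$. For every $\mathcal G\subseteq\{0,1\}^m$ and every integer $r\ge0$,
\[
\pp_a\{d_H(y,\mathcal G)>r\}\le e\,\pp_b\{y\notin\mathcal G\}+(48L\eta)^{r+1}+2n^{-3}.
\]
\end{lemma}

\begin{proof}
Let $\kappa=1/(3L+1)$, and call $u$ \emph{tame} if $|a_u-b_u|\le\kappa\min(b_u,1-b_u)$. Let $\pp_c$ be the product law with mean $a_u$ at the tame coordinates and $b_u$ at the others.

Suppose that $u$ is not tame and, by symmetry, that $b_u\le1/2$. Then $a_u+b_u\le3|a_u-b_u|/\kappa$, so
\[
h(a_u,b_u)\ge\frac{(a_u-b_u)^2}{4(a_u+b_u)}\ge\frac\kappa{12}|a_u-b_u| .
\]
Couple $\pp_a$ and $\pp_c$ optimally and independently in each coordinate. The two samples differ in more than $r$ places with probability at most $(12\eta/\kappa)^{r+1}\le(48L\eta)^{r+1}$.

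It remains to bound $\pp_c\{y\notin\mathcal G\}$. The density of $\pp_c$ with respect to $\pp_b$ is $Y=\prod_{u\text{ tame}}(1+z_u)$, where $|z_u|\le\kappa$, $\E_bz_u=0$ and $\E_bz_u^2\le12h(a_u,b_u)$. Hence
\[
\E_cY^{3L}=\E_bY^{1/\kappa}\le\prod_{u\text{ tame}}\E_be^{z_u/\kappa}\le\exp(12\eta/\kappa^2)\le2 .
\]
So $\pp_c\{Y>e\}\le2n^{-3}$, and $\pp_c\{y\notin\mathcal G\}\le e\,\pp_b\{y\notin\mathcal G\}+2n^{-3}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

The theorem follows from two claims.

\medskip\noindent{\bf Claim 1 (achievability).} Suppose that $\Lambda L^{2/\e}\to0$, or that $Q$ has bounded ratios and $\Lambda\to0$. Then {\tt Robust-profiling} succeeds with probability $1-o(1)$.

\begin{proof}
Let the $\lceil L\rceil$ groups have sizes differing by at most one. Fix a group $W$ and put $m=n-|W|$. Let $\sigma'$ and $G'$ be the restrictions of $\sigma$ and $G$ to $V\setminus W$, and let $\rho$ be drawn from the posterior of $\sigma'$ given $G'$.

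\emph{The sample is accurate.} By \eqref{eq:stable}, $\Lambda(m,p,Q)\le C\Lambda+n^{-48}\le1$. So Theorem \ref{thm:partial} applies to $G'$, with $\e/2$ in place of $\e$. The pairs $(\sigma',G')$ and $(\rho,G')$ have the same law, so both $\sigma'$ and $\rho$ are near the output of {\tt Tournament-listing}. Thus $d(\sigma',\rho)\le C\sqrt n$ with probability $1-O(n^{-4})$. Next, for any labellings $s,s'$,
\begin{align*}
\pp\{\sigma'=s,\rho=s'\}&=\sum_{G'}\frac{\pp(s,G')\,\pp(s',G')}{\pp(G')}\\
&\le\sum_{G'}\sqrt{\pp(s,G')\,\pp(s',G')}\le\frac{\pp(s)+\pp(s')}2\,e^{-H(s,s')} .
\end{align*}
Sum this over the pairs with $d(s,s')\le C\sqrt n$ and $H(s,s')>\sqrt nL^2$, using \eqref{eq:ball}. It follows that the event
\[
\mathcal E=\{\sigma'\text{ and }\rho\text{ are regular},\ \ d(\sigma',\rho)\le C\sqrt n,\ \ H(\sigma',\rho)\le\sqrt nL^2\}
\]
has probability $1-O(n^{-4})$.

On $\mathcal E$, let $\pi=\pi_W$ attain $d(\sigma',\rho)$. For each $i$, there are $(1-o(1))np_i$ vertices $w\notin W$ with $\sigma_w=i$ and $\rho_w=\pi(i)$. In particular, $p_i\le2p_{\pi(i)}$. Put
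\[
\eta_i=\sum_{u\notin W}h(Q_{i\sigma_u},Q_{\pi(i)\rho_u}).
\]
The pairs containing any one such $w$ contribute at least $\eta_i/2$ to $H(\sigma',\rho)$. Hence $\eta_i\le CL^2n^{-\e}$ for every $i$.

\emph{Classifying $W$.} Recall that $r=\lfloor1/\e\rfloor$. Let $\mathcal G_j$ be the set of $y\in\{0,1\}^{V\setminus W}$ such that $((\rho_u,y_u))_u$ is not $(2r,0)$-fragile for $j$. For $j\ne j'$, the sets $\mathcal G_j$ and $\mathcal G_{j'}$ are at Hamming distance more than $2r$. Otherwise, after the differing coordinates are deleted, each of $j$ and $j'$ would be strictly more likely than the other. The algorithm gives $v\in W$ the label $j$ if $(G_{uv})_{u\notin W}$ is within distance $r$ of $\mathcal G_j$. There is at most one such $j$.

Condition on $(\sigma',G',\rho)$ in $\mathcal E$. The label $\sigma_v$ still has law $p$. Given $\sigma_v=i$, the variables $G_{uv}$ are independent with means $a_u=Q_{i\sigma_u}$. Apply Lemma \ref{lem:transfer} with $b_u=Q_{\pi(i)\rho_u}$ and $\mathcal G=\mathcal G_{\pi(i)}$. Since $\e(r+1)>1$ and $p_i\le2p_{\pi(i)}$, the vertex $v$ fails to receive the label $\pi(\sigma_v)$ with probability at most
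\[
2e\sum_jp_j\,\pp\{x\text{ is $(2r,0)$-fragile for }j\mid\iota=j,\ (s_u)=\rho\}+o(1/n).
\]
Now average over $\rho$, which is an i.i.d.\ list with law $p$. By Lemma \ref{lem:fragile} and \eqref{eq:stable}, the probability that $\mathcal E$ holds and $v$ is misclassified is $O(L^{2r}\Lambda/n)+o(1/n)$. With bounded ratios it is $O(\Lambda/n)+o(1/n)$. Under either hypothesis this is $o(1/n)$. So with probability $1-o(1)$, all the events $\mathcal E$ hold and every group $W$ is labelled by $\pi_W\circ\sigma$.

\emph{Aligning the groups.} Consider two groups $W,W'$ with samples $\rho,\rho'$. Among the vertices outside $W\cup W'$ with $\rho_u=j$, the majority have $\rho'_u=\pi_{W'}\pi_W^{-1}(j)$. So the algorithm can compute $\pi_{W'}\pi_W^{-1}$ and use the same names in all groups.
\end{proof}

\noindent{\bf Claim 2 (converse).} Every algorithm succeeds with probability at most $6/(6+\Lambda)+o(1)$.

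\begin{proof}
Let $X_v$ be the posterior probability, given $G$ and the other labels $\sigma_{-v}$, of the set of labels different from $\sigma_v$. Let $X=\sum_vX_v$. We first bound $\E[X\mid\sigma]$ from below for regular $\sigma$.

Write $\Gamma_{ij}(s)$ and $\Gamma(s)$ for the quantities of Lemma \ref{lem:gini} when the list $s$ is fixed. Let $s^-$ contain $\lfloor(1-2n^{-1/5})np_l\rfloor$ copies of each label $l$. The list $\sigma_{-v}$ consists of $s^-$ and at most $4n^{4/5}p_l$ further copies of each $l$. By Lemma \ref{lem:gini}, $\Gamma_{ij}(\sigma_{-v})\ge(1-o(1))\Gamma_{ij}(s^-)$ for close pairs, and $\Gamma_{ij}(s^-)\le n^{-50}$ for far pairs. Every regular list of length $n-1$ contains $s^-$, so $\Gamma_{n-1}\le\Gamma(s^-)+o(1/n)$. Therefore
\[
\E[X\mid\sigma]=\sum_v\sum_{j\ne\sigma_v}\frac{\Gamma_{\sigma_vj}(\sigma_{-v})}{p_{\sigma_v}}\ge(1-o(1))\,n\Gamma(s^-)-o(1)\ge(1-o(1))\Lambda-o(1).
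\]
By \eqref{eq:mgf}, $\E e^{-X}\le e^{-\Lambda/3}+o(1)$.

Now take an algorithm with success probability $q$; we may assume that it is deterministic. Fix $G$, and consider the regular labellings that induce the output partition. Their Hamming balls of radius one are disjoint, and in each ball only the centre induces that partition. The other labellings in the ball around $\sigma$ have total posterior mass
\[
\pp(\sigma\mid G)\sum_v\frac{X_v}{1-X_v}\ge\pp(\sigma\mid G)\,X .
\]
Let $\mathcal A$ be the event that $\sigma$ is regular and the algorithm succeeds. We have shown that $\E[X1_{\mathcal A}]\le1-q$, and clearly $\pp(\mathcal A)=q-o(1)$.

Pass to a subsequence along which $q\to q_0>0$ and $\Lambda\to\Lambda_0\in[0,\infty]$. Jensen's inequality on $\mathcal A$ gives $q_0e^{-(1-q_0)/q_0}\le e^{-\Lambda_0/3}$. Since $\ln q_0\ge-(1-q_0)/q_0$, we get $q_0\le6/(6+\Lambda_0)$.
\end{proof}

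\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor:CH}]
For $i\ne j$ and $0<t<1$, let
\[
z(t)=\sum\mu_i^t\mu_j^{1-t},\qquad Z_{ij}(t)=(np_i)^t(np_j)^{1-t}z(t)^{n-1}.
\]
The inequality of Cartwright and Field \cite{CF} states that, for $a,b>0$,
\[
\frac{t(1-t)(a-b)^2}{2\max(a,b)}\le ta+(1-t)b-a^tb^{1-t}\le\frac{t(1-t)(a-b)^2}{2\min(a,b)} .
\]
So the non-edges contribute to $1-z(t)$ at most $O(\max Q)$ times what the edges do; zero entries are covered by continuity. Hence $-(n-1)\ln z(t)=(1+o(1))D_t(\theta_i,\theta_j)$, uniformly in $i,j,t$.

Let $P_i=\mu_i^{\otimes(n-1)}$ and $\Lambda_{ij}=n\sum\min(p_iP_i,p_jP_j)$. Then
\[
\max_{i<j}\Lambda_{ij}\le\Lambda\le\sum_{i<j}\Lambda_{ij},\qquad\Lambda_{ij}\le\inf_tZ_{ij}(t).
\]
If $\liminf J_n>1$, this gives $\Lambda\le k^2n^{-c}$ for some $c>0$, and Theorem \ref{thm:main}(ii) applies.

If $\limsup J_n<1$, then for some $c>0$ there is a pair with $Z_{ij}(t)\ge n^c$ for all $t$, and with $nh_{ij}=O(L)$. Let $Y=\ln(p_iP_i/(p_jP_j))$, and let $\E_t$ refer to the product law proportional to $P_i^tP_j^{1-t}$. Then
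\[
\Lambda_{ij}=Z_{ij}(t)\,\E_t\min(e^{(1-t)Y},e^{-tY}).
\]
For $t\le1/2$ and $w>0$ we have $w^t(t\ln w)^2\le C(\sqrt w-1)^2$. So for $t\le1/2$, the standard deviation of $tY$ under $\E_t$ is at most $\Delta:=C\sqrt L$.

Exchanging $i$ and $j$ if necessary, assume that $\E_{1/2}Y\ge0$. If $\E_{1/2}Y\le4\Delta$, take $t=1/2$. By Chebyshev's inequality, $|tY|\le4\Delta$ with probability at least $3/4$. Otherwise, since $t\E_tY$ is continuous and tends to $0$ as $t\to0$, we can take $t<1/2$ with $t\E_tY=2\Delta$. Then $0\le tY\le4\Delta$ with probability at least $3/4$. In both cases $\Lambda\ge\frac34n^ce^{-4\Delta}\to\infty$, and Theorem \ref{thm:main}(i) applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sym}]
Condition on $\iota=1$ and on a regular list. The numbers $d_j$ of neighbours in the communities are independent binomials, with mean $aL+o(1)$ for $j=1$ and $bL+o(1)$ otherwise. Up to a common term and an error $o(1)$, the log-likelihood of $j$ is $c_nd_j$, where $c_n\to\ln(a/b)>0$. So the genie picks a community with the largest $d_j$.

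For $x\in[b,a]$, the usual binomial tail estimates give
\[
\pp\{d_1\le xL\}=n^{-I_a(x)+o(1)},\qquad\pp\Big\{\max_{j>1}d_j\ge xL\Big\}=n^{-\max(I_b(x)-\alpha,0)+o(1)},
\]
uniformly in $x$, and also with strict inequalities. The best $x$ shows that the genie errs with probability at least $n^{-J+o(1)}$. For the matching upper bound, sum over the $O(L)$ values of $d_1$ in $[bL,aL]$ and over the two ranges outside this interval. Thus $\Lambda=n^{1-J+o(1)}$, and Theorem \ref{thm:main} applies. The last statement holds because $I_a+I_b$ attains its minimum $(\sqrt a-\sqrt b)^2$ at $\sqrt{ab}$.
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}

\noindent{\bf (a) More than $\sqrt n$ equal communities.}
Let $k\sim n^{1/2+\e}$ be even, and put $K=n/k$ and $\beta=n^{-1/2+\e/4}$. There are two \emph{special} communities, indexed by a sign $x=\pm1$. The \emph{ordinary} communities are indexed by $(l,s)$, with $1\le l<k/2$ and $s=\pm1$. The edge probability is $3/4$ inside each ordinary community, $1/2+xs\beta$ between $x$ and $(l,s)$, and $1/2$ elsewhere.

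If one of $i,j$ is ordinary, then $nh_{ij}=\Omega(K)$. For the two special communities, $nh_{ij}\ge n\beta^2=n^{\e/2}$. Since $\Lambda\le n\sum_{i\ne j}(1-h_{ij})^{n-1}$, we have $\Lambda\le\exp(-n^c)$ for some $c>0$.

With high probability, all communities have size between $K/2$ and $2K$. Reveal the set of special vertices, and the signs of all of them except the first one, $v$. For each $l$, also reveal the two vertex sets $(l,\pm1)$, but not which is which. What remains unknown is the sign $x$ of $v$ and one sign $s_l$ for each $l$. These signs are independent and uniform, and exact recovery would determine $x$.

Only the pairs between special and ordinary vertices depend on these signs. For a fixed $l$, let $g_{xs_l}$ be the law of the pairs joining $v$ to $(l,\pm1)$. Let $f_{s_l}$ be the law of the pairs joining the other special vertices to $(l,\pm1)$. Then $h(f_+,f_-)=O(K^2\beta^2)$ and $h(g_+,g_-)=O(K\beta^2)$. Given $x$, these data are independent over $l$, with laws $\nu_x=\frac12(f_+\otimes g_x+f_-\otimes g_{-x})$. Note that
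\[
\nu_+\pm\nu_-=\tfrac12(f_+\pm f_-)\otimes(g_+\pm g_-).
\]
For any two laws, $\sum(f-f')^2/(f+f')$ lies between $2h(f,f')$ and $4h(f,f')$. Hence
\[
h(\nu_+,\nu_-)\le4h(f_+,f_-)\,h(g_+,g_-)=O(K^3\beta^4).
\]
Summing over $l$, the laws of all the data under $x=1$ and $x=-1$ have $h=O(kK^3\beta^4)=O(n^{-\e})$. So every algorithm succeeds with probability at most $1/2+o(1)$.

\medskip\noindent{\bf (b) One small community.}
Let $K=n^{1/2-\e}$, $p_1=K/n$, $Q_{11}=0$, and $Q_{12}=Q_{22}=q:=(1+\e)L/K$. Consider the test that outputs $1$ exactly when the vertex has no neighbour in community $1$. It shows that $\Lambda\le n(1-p_1q)^{n-1}=O(n^{-\e})$.

Condition on the size $K'=(1+o(1))K$ of community $1$. This community is then uniform over $\binom n{K'}$ sets, and $\ln\binom n{K'}\ge(1/2+\e-o(1))KL$. Its mutual information with $G$ is at most the relative entropy of the planted law with respect to $G(n,q)$, which equals
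\[
\binom{K'}2\ln\frac1{1-q}=\frac{1+\e+o(1)}2KL .
\]
By Fano's inequality, every algorithm succeeds with probability at most $(1+\e)/(1+2\e)+o(1)$.

\medskip\noindent{\bf (c) Two vertices that move together.}
Let $Q_{12}=Q_{23}=Q_{34}=q:=4(L+\ln L)/n$, and let all other entries, up to symmetry, be zero. If a vertex has a neighbour in every community adjacent to its own on the path $1,2,3,4$, then the labels of its neighbours identify its label. Hence $\Lambda\le2n(1-q/4)^{n-1}=O(1/L)$.

Condition on a regular $\sigma$, with community sizes $n_i$. Each vertex of community $2$ independently has exactly one neighbour in community $1$ with probability $n_1q(1-q)^{n_1-1}=(1+o(1))/n$. So the event $\mathcal B$ that such a vertex exists has probability $1-e^{-1/4}+o(1)$.

On $\mathcal B$, let $u$ be the first such vertex and $v$ its neighbour in community $1$. Define $\sigma'$ by moving $u$ to community $4$ and $v$ to community $3$. Every edge of $G$ still joins adjacent communities. The number $n_1n_2+n_2n_3+n_3n_4$ of permitted pairs changes by $n_4-n_1+1=o(1/q)$. Thus $\pp(\sigma'\mid G)=(1+o(1))\pp(\sigma\mid G)$.

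For fixed $G$, the map $\sigma\mapsto\sigma'$ changes the partition, and it is injective on the regular labellings that induce any given partition. So for every algorithm,
\[
\pp\{\mathcal B\text{ and success}\}\le\pp\{\text{failure}\}+o(1).
\]
It follows that $\pp\{\text{failure}\}\ge(1-e^{-1/4})/2-o(1)$. \qed

\end{document}
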